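\documentclass[a4paper,12pt,leqno]{article}
\usepackage{fullpage}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Spec}{\operatorname{Spec}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{One can't hear the genus of a polyhedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Laplace spectrum of a closed connected polyhedral surface does not determine its genus: the surface of the regular octahedron is isospectral to a polyhedral torus. More generally, for every $g\ne1$ there are isospectral closed orientable polyhedral surfaces of genera $g$ and $g+1$. There is also a polyhedral disk with the Neumann spectrum of a M\"obius band. Following B\'erard and Webb, we glue tiles with mirror edges along two Schreier graphs, only one of which has an odd cycle. Sunada's method alone cannot change the genus, so we transplant the first derivatives of an eigenfunction along with its values.
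\end{abstract}

MSC~2020: 58J53, 58J50, 52B70

\tableofcontents

\section{Introduction}

A \emph{polyhedral surface} is a compact surface $X$ obtained from finitely many Euclidean polygons by gluing some of their sides in pairs by isometries. Let $H^1(X)$ be the space of real functions that are of Sobolev class $H^1$ on each polygon and whose traces agree on glued sides. The \emph{spectrum} $\Spec X$ is the list, with multiplicities, of the numbers $\lambda$ for which some nonzero $f\in H^1(X)$ satisfies
\[
\int_X\nabla f\cdot\nabla\varphi=\lambda\int_X f\varphi\qquad\text{for all }\varphi\in H^1(X).
\]
These are the eigenvalues of the usual (Friedrichs) Laplacian, with Neumann conditions if $X$ has a boundary. For the Dirichlet spectrum one requires $f$ and $\varphi$ to vanish on $\partial X$.

Besides asking whether one can hear the shape of a drum, Kac \cite{K} asked whether one can hear its connectivity. For smooth surfaces one can, since the constant term of the heat trace is $\chi/6$, where $\chi$ is the Euler characteristic \cite{MS}. Vertices spoil this argument. For a closed polyhedral surface with cone angles $\beta_1,\dots,\beta_n$, one has \cite{Ch,Ko}
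\begin{equation}\label{heat}
\sum_{\lambda\in\Spec X}e^{-\lambda t}
=\frac{\operatorname{Area}(X)}{4\pi t}+\frac{\chi(X)}6
+\sum_{k=1}^n\frac{(2\pi-\beta_k)^2}{24\pi\beta_k}+O(t^\infty)
\end{equation}
as $t\to0$. The topology and the angles enter the same coefficient, and there is no later coefficient to separate them.

Nonzero curvature removes the difficulty. The spectrum determines the genus and the cone points of an orientable hyperbolic $2$-orbifold \cite{DS}. U\c{c}ar \cite{U} showed that it determines the Euler characteristic and the angles of a geodesic polygon of constant curvature $\kappa\ne0$. In the flat case, results on the audibility of corners carry a hypothesis on the topology \cite{LR,U}. The closest negative result that we know is due to Doyle and Rossetti \cite{DR}, who found isospectral \emph{disconnected} flat orbifolds, one made of a torus and two spheres and the other of three spheres. They point out that connected flat $2$-orbifolds afford no such example. To our knowledge, it has remained open whether the spectrum of a connected polyhedral surface determines its genus.

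In this paper we show that it does not. The regular octahedron has the same spectrum as a polyhedral torus with five vertices, and for every $g\ge2$ there are isospectral closed connected orientable polyhedral surfaces of genera $g$ and $g+1$. We also find a disk that is Neumann isospectral to a M\"obius band. All of our surfaces have interior cone points; the corresponding question for plane polygons with holes is not settled here.

The starting point is the idea by which B\'erard and Webb \cite{BW} showed that orientability is inaudible. One glues copies of a tile by reflections along a Schreier graph. An unglued mirror edge behaves as a Neumann boundary, and a cycle of odd length changes the topology of the underlying surface. Their examples come from Sunada's theorem, which preserves the Euler characteristic. Our two graphs define \emph{inequivalent} representations, whose nontrivial parts differ by a twist recording the directions of the sides of the tile. The Cauchy--Riemann operator produces exactly this twist.

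Section~\ref{Background} recalls Sunada's theorem and the gluing of tiles. The sphere, the torus and their quotients are built in section~\ref{Construction}. Section~\ref{Transplantation} gives the transplantation; it rests on a boundary value problem for holomorphic functions, which is solved in section~\ref{RH}. Higher genera are treated in section~\ref{Higher}, and section~\ref{Conclusion} collects consequences and questions. The proofs use only basic facts about Sobolev spaces, holomorphic functions and branched coverings.

\section{Isospectral surfaces and mirror edges}\label{Background}

Let a finite group $G$ act by isometries on a polyhedral surface $\Sigma$, permuting its polygons freely. For a subgroup $\Gamma$, let $\pi_\Gamma$ be the character of the permutation representation $\C[G/\Gamma]$. We use the theorem of Sunada \cite{Su} in the following form. That fixed points may be allowed is due to B\'erard \cite{Be}.

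\begin{theorem}[Sunada, B\'erard]\label{Sunada}
If $\sum_i\pi_{\Gamma_i}=\sum_j\pi_{\Gamma'_j}$, then the disjoint unions $\bigsqcup_i\Gamma_i\backslash\Sigma$ and $\bigsqcup_j\Gamma'_j\backslash\Sigma$ are isospectral.
\end{theorem}

Indeed, $H^1(\Gamma\backslash\Sigma)$ is the $\Gamma$-invariant part of $H^1(\Sigma)$. The multiplicity of $\lambda$ on $\Gamma\backslash\Sigma$ is therefore the dimension of the $\Gamma$-invariant part of the $\lambda$-eigenspace of $\Sigma$. By Frobenius reciprocity, this is a linear function of $\pi_\Gamma$.

\begin{rem}\label{NoSunada}
Since $H_k(\Gamma\backslash\Sigma;\C)\cong H_k(\Sigma;\C)^\Gamma$, the Betti numbers are linear functions of $\pi_\Gamma$ too. Thus Theorem~\ref{Sunada} by itself never yields isospectral surfaces with different Euler characteristics.
\end{rem}

Quotients of this kind can be assembled from tiles, as in \cite{Bu,GWW,BW}. We need only the case of the symmetric group $S_3$ acting on $\Z/3$, whose three involutions are the maps $j\mapsto m-j$.

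Let $P$ be a convex quadrilateral with sides $e_1,\dots,e_4$ in counterclockwise order, and let $v_k$ be the vertex common to $e_k$ and $e_{k+1}$ (indices modulo $4$). A \emph{labeling} is a nonconstant vector $b=(b_1,\dots,b_4)\in(\Z/3)^4$. It assigns the involution $j\mapsto b_k-j$ to the side $e_k$, and it defines two connected polyhedral surfaces. All gluings below are by the identity map of the side.
\begin{itemize}
\item $M(b)$ consists of three copies $P_j$ of $P$, $j\in\Z/3$. The side $e_k$ of $P_j$ is glued to the side $e_k$ of $P_{b_k-j}$. If $b_k-j=j$, the side is left unglued; it is a \emph{mirror edge}.
\item $X(b)$ consists of six copies $P_j^\pm$ of $P$. The side $e_k$ of $P_j^+$ is glued to the side $e_k$ of $P_{b_k-j}^-$.
\end{itemize}
The surface $X(b)$ is closed, and it is oriented by giving the tiles $P^+_j$ the orientation of $P$ and the tiles $P_j^-$ the opposite one. Exchanging each $P_j^+$ with $P_j^-$ defines an isometric involution $\tau$ of $X(b)$. The surface $M(b)$ is the underlying space of the quotient by $\tau$, and its boundary is the union of the mirror edges.

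Let $\alpha$ be the angle of $P$ at $v_k$. If $b_k\ne b_{k+1}$, then $v_k$ gives one point of angle $6\alpha$ in $X(b)$, and one boundary point in $M(b)$. If $b_k=b_{k+1}$, it gives three points of angle $2\alpha$ in $X(b)$, and one interior point and one boundary point in $M(b)$. Hence, if the label changes at exactly $r$ vertices,
\begin{equation}\label{euler}
\begin{aligned}
\chi(X(b))&=r+3(4-r)-12+6=6-2r,\\
\chi(M(b))&=r+2(4-r)-8+3=3-r.
\end{aligned}
\end{equation}

\section{Construction}\label{Construction}

Put $\eta=e^{i\pi/3}$ and $\omega=\eta^2$, and fix $p,q>0$. From now on the tile $P\subset\C$ is the parallelogram with vertices
\[
v_1=p,\qquad v_2=p+q\eta,\qquad v_3=q\eta,\qquad v_4=0 .
\]
Its angles are $2\pi/3$ at $v_1,v_3$ and $\pi/3$ at $v_2,v_4$. The side $e_k$ is parallel to $\eta^{h_k}$, where $h=(0,1,0,1)$. We use the labelings
\[
c=(0,0,1,1),\qquad c'=c+h=(0,1,1,2),
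\]
and we set $X_1=X(c)$, $X_2=X(c')$, $M_1=M(c)$ and $M_2=M(c')$. Table~1 lists the edges of the two Schreier graphs, that is, the pair of tiles glued along each side.

\begin{center}
\begin{tabular}{c||c|c|c|c}
 & $e_1$ & $e_2$ & $e_3$ & $e_4$\\ \hline\hline
$M_1$ & $1,2$ & $1,2$ & $0,1$ & $0,1$\\ \hline
$M_2$ & $1,2$ & $0,1$ & $0,1$ & $0,2$
\end{tabular}

\vspace{4pt}
{\it Table 1}
\end{center}

\begin{theorem}\label{t1}
For all $p,q>0$, the closed polyhedral surfaces $X_1$ and $X_2$ are isospectral, although $X_1$ is a sphere and $X_2$ is a torus. When $q=2p$, the sphere $X_1$ is the surface of a regular octahedron.
\end{theorem}

\begin{theorem}\label{t2}
The surface $M_1$ is a disk and $M_2$ is a M\"obius band. They have the same Neumann spectrum and different Dirichlet spectra.
\end{theorem}

We identify the surfaces here. The assertions about spectra are proved in the next section.

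\begin{proof}[Proof of the geometric assertions]
The labeling $c$ changes at $v_2,v_4$, and $c'$ changes at $v_1,v_3,v_4$. By \eqref{euler}, $X_1$ is a sphere, $X_2$ is a torus, $M_1$ is a disk, and $\chi(M_2)=0$. Glued tiles are mirror images of each other, so an orientation of $M_2$ would alternately agree and disagree with that of $P$ along the edges of the Schreier graph. That graph contains the cycle $0,1,2$ of length three. Thus $M_2$ is nonorientable, and so it is a M\"obius band.

Now take a regular octahedron of edge length $\sqrt3\,p$. Its faces have circumradius $p$, inradius $p/2$ and altitude $3p/2$. Let $N$ and $S$ be the centers of two opposite faces. The three planes of symmetry through $N$ and $S$ meet the surface in six meridians, each passing through one vertex. The vertex divides its meridian into geodesic segments of lengths $p$ and $3p/2+p/2=2p$, and the short segment ends alternately at $N$ and at $S$. The region between consecutive meridians is a flat disk with four geodesic sides of lengths $p,2p,p,2p$. Its angles are $\pi/3$ at $N$ and $S$, and $2\pi/3$ at the two vertices. It is therefore a copy of $P$ with $q=2p$, $N=v_4$ and $S=v_2$. The six copies are glued in a cycle, alternately along $e_1\cup e_2$ and along $e_3\cup e_4$. This is the gluing that defines $X_1$.
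\end{proof}

\begin{remarks}\label{angles}
\leavevmode
\begin{enumerate}
\item The sphere $X_1$ has six cone points, each of angle $4\pi/3$. The torus $X_2$ has five: three of angle $2\pi/3$ and two of angle $4\pi$. As a check, the constant term in \eqref{heat} is $\frac13+\frac6{72}=\frac5{12}$ for $X_1$, and $0+\frac39+\frac2{24}=\frac5{12}$ for $X_2$.
\item When $p=q$, the sphere $X_1$ is the double of a regular hexagon.
\item By a theorem of Burago and Zalgaller \cite{BZ}, every closed orientable polyhedral surface has a piecewise linear isometric embedding in $\R^3$. So $X_2$, like the surfaces of section~\ref{Higher}, is the boundary of a solid polyhedron, on which there may be additional vertices of angle $2\pi$.
\end{enumerate}
\end{remarks}

\section{Transplantation of derivatives}\label{Transplantation}

We first split the permutation representation of $S_3$ into its trivial and two-dimensional summands. For $m\in\Z/3$, consider the real line
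\[
\ell(m)=\eta^m\R=\{z\in\C: z=\omega^m\bar z\}.
\]
Regard $L^2=L^2(P;\C)$ as a real Hilbert space, with $\langle u,w\rangle=\Re\int_Pu\bar w$. For a labeling $b$, put
\[
\cH_b=\{u\in H^1(P;\C):\ u\in\ell(b_k)\text{ almost everywhere on }e_k,\ 1\le k\le4\}.
\]
Let $E_\lambda(b)$ be the real vector space of those $u\in\cH_b$ for which $\langle\nabla u,\nabla\varphi\rangle=\lambda\langle u,\varphi\rangle$ for all $\varphi\in\cH_b$. Let $\cA(b)$ be the list in which each $\lambda$ occurs $\dim_\R E_\lambda(b)$ times. Finally, write $\Spec_D$ for a Dirichlet spectrum, and $\Spec^\pm X(b)$ for the spectra of the functions on $X(b)$ that are even or odd under $\tau$.

\begin{prop}\label{split}
For every labeling $b$,
\[
\Spec M(b)=\Spec^+X(b)=\Spec P\sqcup\cA(b),\qquad
\Spec^-X(b)=\Spec_DP\sqcup\cA(b).
\]
\end{prop}

\begin{proof}
An even or odd function in $H^1(X(b))$ is determined by its restrictions $f_j\in H^1(P)$ to the tiles $P_j^+$. These are subject only to the conditions
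\begin{equation}\label{match}
f_j=\pm f_{b_k-j}\quad\text{on }e_k,
\end{equation}
where the sign is the parity. With the plus sign, these are also the conditions that define $H^1(M(b))$. Put
\[
s=\tfrac1{\sqrt3}(f_0+f_1+f_2),\qquad u=\sqrt{\tfrac23}\,(f_0+\omega f_1+\omega^2f_2).
\]
This is a constant orthogonal map $\R^3\to\R\oplus\C$, so it preserves $L^2$ norms and Dirichlet integrals. It turns the permutation $j\mapsto m-j$ into $(s,u)\mapsto(s,\omega^m\bar u)$. With the plus sign, \eqref{match} thus says that $s$ is arbitrary and $u\in\cH_b$. With the minus sign, it says that $s$ vanishes on $\partial P$ and $iu\in\cH_b$.
\end{proof}

It remains to compare $\cA(c)$ with $\cA(c')$. For this we use the operators
\[
Du=u_x+iu_y,\qquad D'w=-(w_x-iw_y).
\]

\begin{prop}\label{key}
\leavevmode
\begin{enumerate}
\item[\rm(a)] For $u\in\cH_c$ and $w\in\cH_{c'}$, we have $\|Du\|=\|\nabla u\|$ and $\|D'w\|=\|\nabla w\|$.
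\item[\rm(b)] For $u\in\cH_c$ and $w\in\cH_{c'}$, we have $\langle Du,w\rangle=\langle u,D'w\rangle$.
\item[\rm(c)] The maps $D:\cH_c\to L^2$ and $D':\cH_{c'}\to L^2$ are bijective.
\end{enumerate}
\end{prop}

The proof is given in section~\ref{RH}. Granting it, we can apply the classical comparison of $D^*D$ with $DD^*$ (see \cite{De}), which takes the following form here.

\begin{prop}\label{AA}
For every $\lambda$, the operator $D$ maps $E_\lambda(c)$ isomorphically onto $E_\lambda(c')$. Hence $\cA(c)=\cA(c')$.
\end{prop}

\begin{proof}
By (a) and (c), both spaces are zero unless $\lambda>0$. Let $u\in\cH_c$. By (a) and polarization, $u\in E_\lambda(c)$ if and only if
\[
\langle Du,D\varphi\rangle=\lambda\langle u,\varphi\rangle\qquad\text{for all }\varphi\in\cH_c.
\]
By (c), there is a unique $w\in\cH_{c'}$ with $D'w=\lambda u$. By (b), the right side equals $\langle w,D\varphi\rangle$. Since $D\varphi$ ranges over all of $L^2$, the condition says that $Du=w$. Therefore
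\[
E_\lambda(c)=\{u\in\cH_c:\ Du\in\cH_{c'},\ D'Du=\lambda u\}.
\]
Exchanging the roles of the two operators gives
\[
E_\lambda(c')=\{w\in\cH_{c'}:\ D'w\in\cH_{c},\ DD'w=\lambda w\}.
\]
Thus $D$ and $\lambda^{-1}D'$ are mutually inverse maps between these spaces.
\end{proof}

\begin{proof}[End of the proof of Theorems~\ref{t1} and~\ref{t2}]
Propositions~\ref{split} and~\ref{AA} give
\[
\Spec M_1=\Spec M_2,\qquad \Spec^+X_1=\Spec^+X_2,\qquad \Spec^-X_1=\Spec^-X_2 .
\]
In particular $X_1$ and $X_2$ are isospectral.

For the Dirichlet spectra we compare lowest eigenvalues, in the spirit of the argument of Fefferman presented in \cite{BW}. Let $\mu$ be the lowest odd eigenvalue of $X_1$ and $X_2$. With the minus sign, \eqref{match} says that $f_j$ vanishes on the mirror edges and changes sign across the glued ones. Every edge of the Schreier graph of $M_1$ has exactly one end at the tile $1$. Replacing $f_1$ by $-f_1$ therefore identifies the odd problem on $X_1$ with the Dirichlet problem on $M_1$, whose lowest eigenvalue is thus $\mu$.

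Let $f\neq0$ be an odd $\mu$-eigenfunction on $X_2$. Then $|f|$ descends to $M_2$, vanishes on $\partial M_2$, and has Rayleigh quotient $\mu$. Suppose that $\mu$ were the lowest Dirichlet eigenvalue of $M_2$. Then $|f|$ would be an eigenfunction, and by the strong maximum principle it would be positive away from the mirror edges and the vertices. However, there is a path through $P_1^+,P_2^-,P_0^+,P_1^-$, crossing $e_1,e_4,e_2$ in turn, that joins a point to its image under $\tau$ and avoids the mirror edges and the vertices. The odd function $f$ must vanish somewhere on this path, a contradiction.
\end{proof}

\begin{rem}
The transplantation can be written out on the tiles. Let $\partial_\xi$ be the derivative in the direction of the unit vector $\xi\in\C$. If $(f_0,f_1,f_2)$ is a Neumann eigenfunction on $M_1$ with eigenvalue $\lambda>0$, then the map $(s,u)\mapsto(s,\lambda^{-1/2}Du)$ carries it to the eigenfunction on $M_2$ given by
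\[
\tilde f_j=\frac13\sum_{m\in\Z/3}\Bigl(f_m+\frac2{\sqrt\lambda}\,\partial_{\omega^{j-m}}f_m\Bigr).
\]
The matching conditions along the open sides can be checked from Table~1. The delicate point is that differentiation might produce a function of infinite energy near a vertex. Part (c) of Proposition~\ref{key} is what excludes this.
\end{rem}

\section{A Riemann--Hilbert problem on the tile}\label{RH}

We now prove Proposition~\ref{key}. For a function $\varphi$ of a complex variable $\zeta$, write $\varphi^\dagger(\zeta)=\overline{\varphi(\bar\zeta)}$. Near an interior point $z_0$ of the side $e_k$ we use the \emph{side coordinate} $\zeta$ defined by $z=z_0+\xi\zeta$, where $\xi=\pm\eta^{h_k}$ is chosen so that $P$ lies in $\Im\zeta\ge0$.

The first lemma is a version of an identity that is well known for vector fields on polygons; compare \cite[Chapter 4]{Gr}.

\begin{lemma}\label{energy}
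For every labeling $b$ and every $u\in\cH_b$, we have $\|Du\|=\|\nabla u\|$. The map $D:\cH_b\to L^2$ is injective and has closed range.
\end{lemma}

\begin{proof}
We first show that the smooth elements of $\cH_b$ are dense. The nearest-point retraction of $\C$ onto the disk $|z|\le L$ is $1$-Lipschitz and preserves each line $\ell(m)$. Composing with it and letting $L\to\infty$, we see that bounded functions are dense in $\cH_b$. There are smooth logarithmic cutoffs $0\le\psi_n\le1$ that vanish near the vertices, with $\psi_n\to1$ almost everywhere and $\|\nabla\psi_n\|\to0$. For bounded $u$ we have $\psi_nu\to u$ in $H^1$. By a real partition of unity, we are left with functions supported in the interior of $P$, which can be mollified, and functions supported near an interior point of a side $e_k$. In the latter case $\tilde u=\eta^{-b_k}u$ has real trace. In the side coordinate it thus extends to an $H^1$ function with $\tilde u^\dagger=\tilde u$. Convolution with a real radial mollifier preserves this symmetry, and density follows.

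Write $u=u_1+iu_2$. Then
\[
|Du|^2=|\nabla u|^2-2(\partial_xu_1\,\partial_yu_2-\partial_yu_1\,\partial_xu_2).
\]
For smooth $u\in\cH_b$, Stokes' theorem gives
\[
\|\nabla u\|^2-\|Du\|^2=\int_{\partial P}(u_1\,du_2-u_2\,du_1)=0,
\]
because $u$ maps each side into a line through the origin. The identity extends to $\cH_b$ by density.

Since $b$ is nonconstant, the closed subspace $\cH_b$ of $H^1(P;\C)$ contains no nonzero constant. By Rellich's theorem, $\|u\|_{H^1}\le C\|\nabla u\|=C\|Du\|$ on $\cH_b$. This proves the last assertion.
\end{proof}

The next lemma is where the particular labelings matter.

\begin{lemma}\label{onto}
If $b=c$ or $b=-c'$, then $D:\cH_b\to L^2$ is surjective.
\end{lemma}

\begin{proof}
Since the range is closed, it suffices to show that $g\in L^2$ must vanish if
\begin{equation}\label{perp}
\Re\int_Pg\,Du=0\qquad\text{for all }u\in\cH_b .
\end{equation}
Put $a=-b-h$. Thus $a=(0,2,2,1)$ if $b=c$, and $a=(0,0,1,1)$ if $b=-c'$. Applying \eqref{perp} to $u$ and $iu$ with $u$ supported in the interior, we see from Weyl's lemma that $g$ is holomorphic in the interior of $P$.

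\emph{The sides.} Work in a small disk about an interior point of $e_k$, with the side coordinate $\zeta$. Then $D=\xi D_\zeta$, where $D_\zeta=2\partial/\partial\bar\zeta$. Put $\tilde g=\xi\eta^{b_k}g$ on the upper half of the disk, and extend it to the whole disk so that $\tilde g^\dagger=\tilde g$. For any complex test function $\varphi$ on the disk, $u=\eta^{b_k}(\varphi+\varphi^\dagger)$ restricts to an element of $\cH_b$. Since $D_\zeta(\varphi^\dagger)=(D_\zeta\varphi)^\dagger$, equation \eqref{perp} becomes
\[
\Re\int_{\text{disk}}\tilde g\,D_\zeta\varphi=0 .
\]
The same holds for $i\varphi$, so $\tilde g$ is holomorphic in the disk. By its symmetry it is real on the real axis. Hence $g$ extends holomorphically across the interior of $e_k$, and takes values in $\ell(a_k)$ there.

\emph{The vertices.} Let $\alpha$ be the angle at $v_k$, and let $d\in\{0,1,2\}$ be congruent to $a_k-a_{k+1}$ modulo $3$. We claim that
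\begin{equation}\label{corner}
\frac d3+\frac\alpha\pi\le1 .
\end{equation}
This is automatic when $\alpha=\pi/3$. At the obtuse vertices $v_1$ and $v_3$, we have $d=1$ if $a=(0,2,2,1)$, and $d=0$ if $a=(0,0,1,1)$. So the claim holds there too.

Translate and rotate the coordinate so that $P$ is the sector $0\le\arg\zeta\le\alpha$ near $v_k$. Then $e_{k+1}$ lies on the ray $\arg\zeta=0$ and $e_k$ lies on the ray $\arg\zeta=\alpha$. The variable $t=\zeta^{\pi/\alpha}$ ranges over a half-disk, and the function
\[
\Phi(t)=\eta^{-a_{k+1}}\,t^{-d/3}\,g
\]
is real for both positive and negative real $t$. By Schwarz reflection, it extends to a holomorphic function $\sum_{n\in\Z}\gamma_nt^n$ on a punctured disk. Since $g\in L^2$, the function $|t|^{2d/3+2\alpha/\pi-2}|\Phi(t)|^2$ is integrable on the half-disk, and by symmetry on the disk. Parseval's identity on circles gives, for small $\varepsilon>0$,
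\[
\sum_{n\in\Z}|\gamma_n|^2\int_0^\varepsilon\rho^{\,2(n+d/3+\alpha/\pi)-1}\,d\rho<\infty .
\]
By \eqref{corner}, the integral diverges for every $n\le-1$. Hence $\Phi$ is holomorphic at $0$, and $g$ is continuous at $v_k$.

\emph{Conclusion.} The function $g^3$ is continuous on $P$ and holomorphic in the interior. It is real on $\partial P$, because $\eta^3=-1$. By the maximum principle its imaginary part vanishes, so $g^3$ is constant, and hence so is $g$. This constant lies on two different lines $\ell(a_k)$, so $g=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
Complex conjugation maps $\cH_{c'}$ onto $\cH_{-c'}$, and $D'w=-\overline{D\bar w}$. So (a) and (c) follow from Lemmas~\ref{energy} and~\ref{onto}. For (b), let $\nu$ be the outward unit normal of $P$, viewed as a complex number. Green's formula for $H^1$ functions gives
\[
\langle Du,w\rangle-\langle u,D'w\rangle=\Re\int_{\partial P}\nu\,u\,\bar w\,ds .
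\]
On $e_k$ we have $\nu\in i\eta^{h_k}\R$, $u\in\eta^{c_k}\R$ and $\bar w\in\eta^{-c_k-h_k}\R$. The integrand is therefore purely imaginary.
\end{proof}

\begin{rem}
For $b=h$, the space $\cH_b$ consists of the vector fields tangent to $\partial P$. The eigenvalue problem for such fields is related to the Neumann and Dirichlet problems by the Hodge decomposition, a fact exploited by Rohleder \cite{Ro}. Proposition~\ref{AA} can be viewed as a version of that relation with twisted coefficients.
\end{rem}

\section{Isospectral surfaces of higher genus}\label{Higher}

We now combine Theorem~\ref{t1} with Sunada's theorem.

\begin{theorem}\label{t3}
For every $g\ge2$ there are isospectral closed connected orientable polyhedral surfaces $Y_1$ and $Y_2$ of genera $g$ and $g+1$.
\end{theorem}

\begin{proof}
We shall construct $Y_1$ and $Y_2$ so that $Y_1\sqcup X_2$ and $Y_2\sqcup X_1$ are isospectral by Theorem~\ref{Sunada}. Since $\Spec X_1=\Spec X_2$ and all multiplicities are finite, it will follow that $\Spec Y_1=\Spec Y_2$.

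\emph{The groups.} We need a finite group $G$ generated by two elements $x,y$ of order $3$, and a normal subgroup $F$ with $G/F\cong(\Z/3)^2$, such that the conjugacy classes of $x$ and $y$ are the cosets $xF$ and $yF$. We also fix an element $z\in xy^{-1}F$. We use three choices.
\begin{enumerate}
\item[(i)] $G$ is the Heisenberg group of order $27$ and exponent $3$, with its standard generators $x,y$. The subgroup $F$ is the center, and $z=xy^{-1}$.
\item[(ii)] $G=A_4\times\Z/3$, and $F$ is the Klein four-group in $A_4$. We take $x=((123),0)$, $y=((134),1)$ and $z=(\mathrm{id},-1)$.
\item[(iii)] $G,F,x,y$ are as in (ii), and $z=((12)(34),-1)$.
\end{enumerate}
In (ii) and (iii), the cycles $(123)$ and $(134)$ generate $A_4$ and lie in one coset of the four-group, which is their conjugacy class in $A_4$. Also $(xy^{-1})^2$ generates the factor $\Z/3$. So the requirements are met. The element $z$ has order $3$ in cases (i) and (ii), and order $6$ in case (iii). Put $n=|F|$.

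The character $\pi_{\langle x\rangle}$ equals $3n$ at the identity. The centralizer of $x$ has order $|G|/n=9$, and $x$ is not conjugate to $x^{-1}$. So $\pi_{\langle x\rangle}$ equals $9/3=3$ on $xF\cup x^{-1}F$, and it vanishes on all other elements. The character $\pi_{\langle x\rangle F}$ equals $3$ on $F\cup xF\cup x^{-1}F$ and vanishes elsewhere. Thus $\pi_{\langle x\rangle}-\pi_{\langle x\rangle F}$ is $3n-3$ at the identity, $-3$ on the rest of $F$, and $0$ outside $F$. The same is true with $y$ in place of $x$, so
\begin{equation}\label{relation}
\pi_{\langle x\rangle}+\pi_{\langle y\rangle F}=\pi_{\langle y\rangle}+\pi_{\langle x\rangle F}.
\end{equation}

\emph{The coverings.} Let $B$ be the polyhedral sphere obtained by doubling $P$. For any labeling $b$, the natural map $X(b)\to B$ is a cyclic branched covering of degree $3$, with deck transformation $P_j^\pm\mapsto P_{j\pm1}^\pm$. A small positive loop about $v_k$ crosses $e_k$ and then $e_{k+1}$, so its monodromy is $b_{k+1}-b_k\in\Z/3$. The monodromies at $v_1,\dots,v_4$ determine the covering. They are
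\begin{equation}\label{mono}
(0,1,0,-1)\ \text{ for }X_1,\qquad(1,0,1,1)\ \text{ for }X_2 .
\end{equation}

Fix $m\ge0$ and choose further distinct points $v_5,\dots,v_{4+m}$ of $B$. Put $\sigma_1=x$, $\sigma_2=y$ and $\sigma_4=z$, and let $\sigma_5,\dots,\sigma_{4+m}$ be nontrivial elements of $F$. Define $\sigma_3$ by the relation $\sigma_1\sigma_2\cdots\sigma_{4+m}=1$; then $\sigma_3\in xF$. The $\sigma_k$ generate $G$, so there is a connected branched $G$-covering $\Sigma\to B$ with monodromy $\sigma_k$ about $v_k$. We make $\Sigma$ a polyhedral surface by lifting a Euclidean triangulation of $B$ that has all the $v_k$ among its vertices.

Reducing the $\sigma_k$ modulo $\langle x\rangle F$ and modulo $\langle y\rangle F$, and comparing with \eqref{mono}, we find isometries
\[
\langle x\rangle F\backslash\Sigma\cong X_1,\qquad\langle y\rangle F\backslash\Sigma\cong X_2 .
\]
Put $Y_1=\langle x\rangle\backslash\Sigma$ and $Y_2=\langle y\rangle\backslash\Sigma$. These surfaces are closed, connected and orientable. By \eqref{relation} and Theorem~\ref{Sunada}, $Y_1\sqcup X_2$ and $Y_2\sqcup X_1$ are isospectral.

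\emph{The genera.} The covering $Y_1\to B$ has degree $3n$. The contribution of $v_k$ to the Riemann--Hurwitz formula is $3n$ minus the number of cycles of $\sigma_k$ on $G/\langle x\rangle$, and it can be read from $\pi_{\langle x\rangle}$. Let $\delta=1$ in case (iii) and $\delta=0$ otherwise.
\begin{itemize}
\item The elements $\sigma_1$ and $\sigma_3$ have order $3$ and three fixed points. Each contributes $2n-2$.
\item The element $\sigma_2$ has order $3$ and no fixed point. It contributes $2n$.
\item The group $\langle z\rangle$ acts freely. So $\sigma_4$ contributes $2n$ in cases (i) and (ii), and $12-2=10$ in case (iii); that is, it contributes $2n+2\delta$.
\item The group $F$ acts freely. So each remaining $\sigma_k$ contributes $9-3=6$ in case (i), and $12-6=6$ in the other cases.
\end{itemize}
The genus $g_1$ of $Y_1$ therefore satisfies
\[
2g_1-2=-6n+2(2n-2)+2n+(2n+2\delta)+6m,
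\]
so $g_1=n-1+\delta+3m$. For $Y_2$, the elements $\sigma_1$ and $\sigma_3$ contribute $2n$ each, $\sigma_2$ contributes $2n-2$, and the other terms are unchanged. So $Y_2$ has genus $g_1+1$. The three cases give $g_1=2+3m$, $3+3m$ and $4+3m$, and these exhaust the integers $g\ge2$.
\end{proof}

\section{Inaudible vertices; concluding remarks}\label{Conclusion}

\begin{remarks}
The examples show that several other properties are inaudible.
\begin{enumerate}
\item By Remarks~\ref{angles}, one cannot hear the number of cone points of a closed polyhedral surface. Indeed, $X_1$ and $X_2$ do not have a single cone angle in common. The isospectral surfaces with different interior singularities in \cite{BW} have boundary, and there the total Euler characteristic is unchanged.
\item One cannot hear convexity. The octahedron is convex, while $X_2$ has cone angles greater than $2\pi$. In particular, the surface of a Platonic solid need not be determined by its spectrum among polyhedral surfaces.
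\item By Remark~\ref{NoSunada}, none of the pairs in Theorems~\ref{t1}, \ref{t2} and~\ref{t3} is a Sunada pair, even if branching and mirrors are allowed.
\end{enumerate}
\end{remarks}

We end with two questions that our construction leaves open.
\begin{itemize}
\item Can the genera of two isospectral closed connected orientable polyhedral surfaces differ by more than one? Can they be $1$ and $2$?
\item Can two connected plane polygons with different numbers of holes be isospectral?
\end{itemize}

\end{document}
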